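# On the oscillation of linear autonomous equations of mixed type

Claude

*Autonomous unpublished manuscript*

## 1 Introduction and main results

We study the sign of solutions to the scalar equation with delayed and advanced arguments

$$x'(t)=\int_{-r}^{r}x(t+s)\,d\mu(s). \tag{1}$$

Such equations arise in optimal control and in the theory of travelling waves, e.g. see [10,13]. Our arguments apply to the more general equation

$$\sum_{j=0}^{n}\int_{-r}^{r}x^{(j)}(t+s)\,d\mu_j(s)=0, \tag{2}$$

which also covers neutral, higher order, difference and integral equations. The $\mu_j$ are finite real measures, with no restriction on their sign or regularity. We only assume that the characteristic function

$$\chi(z)=\sum_{j=0}^n z^j\int_{-r}^r e^{zs}\,d\mu_j(s)$$

does not vanish identically.

A *solution* is a real $C^n$ function satisfying (2) for all large $t$. It is *nonoscillatory* if it is eventually non-negative or eventually non-positive, and is not eventually zero. Otherwise it *oscillates*. The zeros of $\chi$ are called *roots* and are always counted with multiplicity. Those in the upper half-plane form the set $Z_+$. We write $z=\lambda+i\eta$.

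The results are stated in Subsections 1.1–1.5 and proved in Sections 2–8. The Appendix contains an elementary lemma and the classical facts that we quote.

**1.1 A necessary and sufficient condition.** For a function $w\ge0$ on the upper half-plane, set

$$I_w(\lambda)=\int_0^\infty w(\lambda+i\eta)\,d\eta .$$

We will use the following condition on the non-real roots.

**(R)** There are $\lambda_0\in\mathbb R$ and $C_0>0$ such that

$$\sum_{\zeta\in Z_+}w(\zeta)\le C_0\sup_{\lambda}I_w(\lambda)$$

for every continuous subharmonic function $w\ge0$ on the open upper half-plane which vanishes outside a bounded subset of $\{\operatorname{Re}z>\lambda_0\}$.

Such functions $w$ will be called *test functions*.

**Theorem 1.** *All solutions of (2) oscillate if and only if $\chi$ has no real root and* **(R)** *holds.*

Thus oscillation is always decided by the characteristic roots, but the complex roots must be taken into account.

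*Remark.* For retarded and neutral equations, oscillation is equivalent to the absence of real roots, see [1,5]. In that case the real parts of the roots are bounded above, so **(R)** holds trivially. The standard proof applies the Laplace transform to a positive solution, and it needs an exponential bound for that solution. Advanced arguments can destroy this bound.

The closest earlier work is due to Krisztin [8]. He showed that (1) can have a nonoscillatory solution without having a real root. He also proved the exponential bound under a regularity condition on $\mu$ at the point of largest advance. Other works, e.g. [2], give sufficient conditions in terms of the coefficients. As far as we know, no necessary and sufficient condition for (1) with an arbitrary measure was available.

**1.2 Growth of positive solutions.** Condition **(R)** marks the boundary between exponential and arbitrary growth.

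**Theorem 2.** *(a) If* **(R)** *fails, then for each $f\in C[0,\infty)$ equation (2) has a $C^\infty$ solution on $\mathbb R$ such that $x>f$ on $[0,\infty)$.*

*(b) If* **(R)** *holds and the real roots are bounded above, then each nonoscillatory solution satisfies $\int^\infty|x(t)|e^{-\lambda t}dt<\infty$ for some $\lambda$.*

For (b), we show that the kernel of the equation has a non-negative convolution multiple. This is an analogue of Poincaré's theorem on polynomial multiples with positive coefficients, and **(R)** plays the role of Obrechkoff's inequality, cf. [4].

The use of a subharmonic function whose maxima lie on the real axis goes back, in the polynomial setting, to Bergweiler and Eremenko [3]. The duality between test functions and subharmonic minorants is familiar from the Beurling–Malliavin theory, see [7].

**1.3 Explicit tests.** In many cases **(R)** reduces to the convergence of a series. A family of intervals has *bounded overlap* if the number of them containing a point is uniformly bounded.

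**Theorem 3.** *(a) Condition* **(R)** *holds if, for some $\theta>0$,*

$$\sum_{\zeta\in Z_+,\ \operatorname{Im}\zeta\le\theta\operatorname{Re}\zeta}\frac1{\operatorname{Im}\zeta}<\infty. \tag{3}$$

*(b) Suppose that the intervals $(a_j-2r_j,a_j+2r_j)$ have bounded overlap and that $a_j-2r_j\to+\infty$. Let $n_j$ be the number of points of $Z_+$ in the disc $|z-a_j|\le r_j$. If $\sum n_j/r_j=\infty$, then* **(R)** *fails.*

Together with Theorem 1, this gives the following.

**Corollary 4.** *Suppose that $\chi$ has no real root.*

1. *If some sector $|\arg z|<\alpha$ contains only finitely many roots, then all solutions oscillate.*
2. *If some half-strip $\lambda\ge0$, $|\eta|\le b$ contains infinitely many roots, then there is a positive solution.*
3. *Suppose that, for the roots in (3) with some $\theta\le1/4$, the intervals with centres $\operatorname{Re}\zeta$ and radii $2\operatorname{Im}\zeta$ have bounded overlap. Then all solutions oscillate if and only if (3) holds.*

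For clustered roots we do not reduce **(R)** to a single series. Statement 1 should be compared with the work of Katkova and Vishnyakova [6] on zeros of absolutely monotonic functions, where a zero-free angle also appears.

**1.4 Positive solutions on the whole line.** The reflection $t\mapsto-t$ replaces $\chi(z)$ with $\chi(-z)$.

**Theorem 5.** *Equation (2) has a non-negative solution $x\not\equiv0$ on $\mathbb R$ if and only if either $\chi$ has a real root, or* **(R)** *fails for both $\chi(z)$ and $\chi(-z)$.*

**1.5 An example.** The sector in Corollary 4 cannot be replaced with a region of sublinear width, even for first order equations with smooth kernels.

**Theorem 6.** *Let $h:[0,\infty)\to(0,\infty)$ be nondecreasing, with $h(\lambda)=o(\lambda)$. There is a real $C^\infty$ function $\kappa$, supported in $[-2,2]$, such that the equation*

$$x'(t)=\int\kappa(s)x(t+s)\,ds$$

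*has a positive solution but no root in the region $|\eta|\le\min\{h(|\lambda|),|\lambda|\}$.*

Throughout, $\hat f(z)=\int e^{-zs}f(s)\,ds$, and similarly for measures and distributions. We set $\Pi=\{\operatorname{Re}z>0\}$. Equation (2) can be written as $(k*x)(t+r)=0$, where $k$ is the real distribution supported in $[0,2r]$ with $\hat k(z)=e^{-rz}\chi(z)$. In particular, $\hat k(z)/(z+1)^n$ is bounded in $\Pi$.

## 2 Proof of Theorem 2(a)

**Lemma 7.** *Let $\nu\ge0$ be a non-zero function on $[0,\infty)$. Suppose that $\hat\nu$ converges in some right half-plane and vanishes at the roots lying there, with at least their multiplicity. Then* **(R)** *holds.*

*Proof.* Let the half-plane be $\operatorname{Re}z>\lambda_0-1$. The function $\Lambda(\lambda)=\log\hat\nu(\lambda)$ is convex and nonincreasing, so $\int_{\lambda_0}^\infty\Lambda''\le|\Lambda'(\lambda_0)|$. Set

$$v(z)=\Lambda(\lambda)-\log|\hat\nu(z)|\ge0 .$$

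Then $\Delta v\le\Lambda''(\lambda)-2\pi\sum_{Z_+}\delta_\zeta$. Near the real axis, $v$ is smooth and even in $\eta$, and it vanishes for $\eta=0$. Hence $v=O(\eta^2)$ and $v_\eta=O(\eta)$, locally uniformly in $\lambda$.

Let $w$ be a test function with $\sup I_w<\infty$, so that $w$ is integrable. Take a smooth $\psi:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$, and set $\psi_\varepsilon=\psi(\eta/\varepsilon)$. Since $\psi_\varepsilon v\ge0$ and $w$ is subharmonic, mollifying $w$ gives

$$\int w\,\Delta(\psi_\varepsilon v)\ge0 .$$

On the support of $w$, the difference $\Delta(\psi_\varepsilon v)-\psi_\varepsilon\Delta v$ is bounded uniformly in small $\varepsilon$. It vanishes unless $\varepsilon\le\eta\le2\varepsilon$. Letting $\varepsilon\to0$, we obtain

$$2\pi\sum_{Z_+}w(\zeta)\le\int I_w(\lambda)\Lambda''(\lambda)\,d\lambda\le|\Lambda'(\lambda_0)|\sup I_w. \qquad\blacksquare$$

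Let $S$ be the real span of the real and imaginary parts of the functions $t^je^{\zeta t}$, where $\zeta$ is a root of multiplicity greater than $j$. Every element of $S$ solves (2) on $\mathbb R$.

**Lemma 8.** *Suppose that* **(R)** *fails. Given $a<c$ and $\varepsilon,M>0$, there is $y\in S$ such that*

$$|y|<\varepsilon\ \text{ on }[a,c],\qquad y>-\varepsilon\ \text{ on }[c,c+2],\qquad y>M\ \text{ on }[c+1,c+2].$$

*Proof.* These inequalities define a non-empty open convex set $O\subset C[a,c+2]$. Suppose that it misses $S$. By the Hahn–Banach theorem, some real measure $\ell$ annihilates $S$ and is positive on $O$.

The set $O$ is stable under the addition of non-negative functions vanishing on $[a,c]$, and it contains such a function. Therefore $\ell$ is non-negative and non-zero on $(c,c+2]$.

Let $q$ be the image of $\ell$ under $t\mapsto c+2-t$. It is a measure on $[0,\infty)$ which is non-negative and non-zero on $[0,2)$. Its transform $\hat q(z)=e^{-(c+2)z}\int e^{zt}d\ell(t)$ vanishes at all roots, with multiplicity. Lemmas 11 and 7 now imply **(R)**, a contradiction. ∎

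To prove Theorem 2(a), we may assume that $f$ is nondecreasing. For $j=0,1,\dots$ choose $y_j$ by Lemma 8, with

$$[a,c]=[-j-2,\,j-1],\qquad\varepsilon=2^{-j},$$

and with $M$ so large that $y_0+\dots+y_j>f+1$ on $[j,j+1]$.

The series $\sum y_j$ converges locally uniformly on $\mathbb R$. On $[j,j+1]$ we have $\sum_{i>j}y_i>-1$, so the sum exceeds $f$ on $[0,\infty)$. Convolve it with a smooth probability density supported in $[-1,0]$. The new series converges locally uniformly with all derivatives, and its sum is the required solution. ∎

## 3 A subharmonic minorant

In this section we assume that **(R)** holds with $\lambda_0=0$ and that there is no root in $(0,\infty)$. Let $F$ be a positive multiple of $\hat k(z)/(z+1)^n$ such that $|F|\le1$ in $\Pi$.

**Lemma 9.** *There are a subharmonic function $U\le0$ in $\Pi$ and a convex, nonincreasing, Lipschitz function $\Lambda$ on $[1,\infty)$ such that*

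$$U(z)+\log|F(z)|\le\Lambda(\operatorname{Re}z),\qquad\operatorname{Re}z\ge1,$$

*with equality for real $z$.*

*Proof.* Write $F=BG$, where $B$ is the Blaschke product of the roots in $\Pi$ and $0<|G|\le1$.

*Claim I: there is a finite measure $m\ge0$ on $[0,\infty)$ such that*

$$2\pi\sum_{Z_+}w(\zeta)\le\int I_w\,dm \tag{4}$$

*for all test functions which are continuous up to the real axis.*

For such $w$ we have $I_w\in C_0[0,\infty)$. Consider the convex set $\{I_w:\sum w(\zeta)=1\}$. If it is empty, take $m=0$. Otherwise, by **(R)**, it is disjoint from the open convex set $\{f:\sup f<1/C_0\}$.

A separating functional is a non-negative measure $m_0$, because the second set contains all non-positive functions. Normalize $m_0$ to have mass one. Then $\int I_w\,dm_0\ge1/C_0$ on the first set, and $m=2\pi C_0m_0$ satisfies (4).

Now set

$$\Lambda_1(\lambda)=-\int_0^\lambda m((t,\infty))\,dt,\qquad\Theta(z)=\Lambda_1(\operatorname{Re}z)-\log|B(z)|.$$

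The function $\Theta:\Pi\to(-\infty,+\infty]$ is continuous and is finite on the real axis. Moreover $\Delta\Theta=m\otimes d\eta-2\pi\sum\delta_\zeta$, where the sum is over all roots in $\Pi$.

*Claim II: $\Theta$ has a subharmonic minorant $U_1\le0$ in $\Pi$ which equals $\Theta$ on $(0,\infty)$.*

Let $D\Subset\Pi$ be a disc with no root on its boundary, and let $U_D$ be the largest subharmonic minorant of $\Theta$ in $D$. By the maximum principle, $U_D$ does not change if $\Theta$ is truncated at a level above $\max_{\partial D}\Theta$. Thus Proposition 12 applies: $V=\Theta-U_D\ge0$ vanishes on $\partial D$, and $U_D$ is harmonic in the open set $\{V>0\}$.

Suppose that $V(a)>\varepsilon>0$ at a real point $a\in D$. Choose an open set $\Omega$ with smooth boundary such that

$$\{V\ge\varepsilon\}\subset\Omega\Subset\{V>0\}.$$

Let $g$ be the Green function, with pole $a$, of the component of $\Omega$ containing $a$. We normalize it by $g\sim-\log|z-a|$ and extend it by zero. It is continuous and subharmonic off $a$.

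Apply (4) to $w(z)=g(z+i\delta)+g(\bar z-i\delta)$ and let $\delta\downarrow0$. The roots in $\Pi$ are non-real and symmetric about the real axis, so we get

$$2\pi\sum g(\zeta)\le\iint g\,d\eta\,dm .$$

Since $V<\varepsilon$ on $\partial\Omega$, the Riesz representation formula yields

$$V(a)\le\varepsilon-\frac1{2\pi}\iint g\,d\eta\,dm+\sum g(\zeta)\le\varepsilon,$$

a contradiction. Hence $U_D=\Theta$ at the real points of $D$.

As $D$ increases to $\Pi$, the functions $U_D$ decrease to a subharmonic $U_1\le\Theta$ with the same property. Finally, $U_1$ is a subharmonic minorant of the Green potential $-\log|B|$, and therefore $U_1\le0$.

*Claim III: there is a harmonic $H\ge0$ in $\Pi$ such that $u=\log|G|-H$ satisfies $u(z)\le u(\operatorname{Re}z)$ for $\operatorname{Re}z\ge1$.*

The function $-\log|G|$ is non-negative, harmonic and even in $\eta$. By the Herglotz formula,

$$-\log|G(z)|=b\lambda+\int_{[0,\infty)}p_t(z)\,d\sigma(t),\qquad p_t(z)=\frac12\sum_\pm\frac{\lambda}{\lambda^2+(\eta\pm t)^2},$$

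where $b\ge0$, $\sigma\ge0$ and $\int(1+t^2)^{-1}d\sigma<\infty$.

Put $R^2=\lambda^2+t^2$ and $\tau=1+t$. The inequality between the arithmetic and harmonic means gives $p_t(z)\ge\lambda/(R^2+\eta^2)$. For $\lambda\ge1$ we have $\tau\le\sqrt2R$ and $(\lambda+\tau)^2\le5R^2$. Consequently,

$$p_t(\lambda)-p_t(z)\le\frac1R\,\frac{\eta^2}{R^2+\eta^2}\le\frac{5\sqrt2}{\tau}\,\frac{\eta^2}{(\lambda+\tau)^2+\eta^2}\le\frac{15}\tau\log\frac{|z+\tau|}{\lambda+\tau}.$$

The claim follows with

$$H(z)=15\int\log\Big|1+\frac z{1+t}\Big|\,\frac{d\sigma(t)}{1+t}.$$

On $[1,\infty)$ we now have $u_{\lambda\lambda}=-u_{\eta\eta}\ge0$ and $u\le0$. So $u$ is convex, nonincreasing and Lipschitz there. It remains to take $U=U_1-H$ and $\Lambda=\Lambda_1+u$. ∎

## 4 Construction of a positive multiple

**Proposition 10.** *Let $F$ be holomorphic in $\Pi$ and real on $(0,\infty)$. Let $U\le0$ be subharmonic in $\Pi$, and let $\Lambda$ be convex, nonincreasing and Lipschitz on $(0,\infty)$. Suppose that*

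$$U(z)+\log|F(z)|\le\Lambda(\operatorname{Re}z)\quad\text{in }\Pi,$$

*with equality on $(0,\infty)$. Then there are real continuous functions $\varphi,\nu=O(e^{2s})$ on $[0,\infty)$ such that $\hat\nu=F\hat\varphi$ for $\operatorname{Re}z>2$, and $\nu$ is non-negative and non-zero on some interval $[0,\delta)$.*

*Proof.* We will obtain $\nu$ as a sum of functions, each close to a positive bump. The construction involves a large parameter $K$. The constants $C,c>0$ do not depend on $K$, $a$ or $z$.

Extend $\Lambda$ affinely to the left and convolve it with an even mollifier. This increases $\Lambda$ by at most a constant. So we may assume that $\Lambda$ is smooth, provided that the equality on $(0,\infty)$ is replaced with $U+\log|F|\ge\Lambda-C$.

*Step 1: a local scale.* Let $b_1=1$. Let $b_{j+1}$ be the first $b>b_j$ at which either

$$(b-b_j)\big(\Lambda'(b)-\Lambda'(b_j)\big)=1\qquad\text{or}\qquad b=2b_j .$$

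Put $J_j=[b_j,b_{j+1}]$ and $l_j=|J_j|$. Since $\Lambda'$ is monotone and bounded, $\sum1/l_j<\infty$. For $\lambda\ge1$, define

$$\rho(\lambda)=\tfrac18\inf_j\big(l_j+\operatorname{dist}(\lambda,J_j)\big).$$

The function $\rho$ is $\frac18$-Lipschitz and bounded away from zero, and

$$\rho(\lambda)\le\lambda/8,\qquad\int_1^\infty\rho^{-2}\le192\sum1/l_j<\infty .$$

For $\lambda\ge2$, every $J_j$ meeting $[\lambda-2\rho(\lambda),\lambda+2\rho(\lambda)]$ has length at least $6\rho(\lambda)$. There are at most two such intervals. Therefore, for $|\lambda'-\lambda|\le2\rho(\lambda)$,

$$|\Lambda'(\lambda')-\Lambda'(\lambda)|\le\frac1{3\rho(\lambda)},\qquad0\le\Lambda(\lambda')-\Lambda(\lambda)-\Lambda'(\lambda)(\lambda'-\lambda)\le1. \tag{5}$$

*Step 2: holomorphic multipliers.* Let $a\ge3$. By Proposition 13 and the lower bound for $U+\log|F|$, there is a holomorphic $h_a$ in $\Pi$ with $F(a)h_a(a)=e^{\Lambda(a)}$ and

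$$\int_\Pi|h_a|^2e^{-2U}\Big(1+\frac{|z-a|^2}{\rho(a)^2}\Big)^{-2}d\lambda\,d\eta\le C\rho(a)^2 .$$

Here $e^{-2U}\ge\max\{1,|F|^2e^{-2\Lambda}\}$. Fix $z$ with $\lambda\ge2$. On the disc $|z'-z|<\rho(\lambda)$, apply the mean value inequality to the squared moduli of $h_a(z')$ and of $F(z')h_a(z')e^{-\Lambda'(\lambda)(z'-z)}$. Using (5) and $\rho(\lambda)\le\rho(a)+|z-a|/8$, we get

$$|h_a(z)|+e^{-\Lambda(\lambda)}|F(z)h_a(z)|\le C\,\frac{\rho(a)}{\rho(\lambda)}\Big(1+\frac{|z-a|}{\rho(a)}\Big)^2. \tag{6}$$

*Step 3: localization.* Choose $\Gamma$ on $[1,\infty)$ with $\Gamma''=K^2\rho^{-2}$ and $\Gamma'(+\infty)=0$. Set

$$A=\Lambda+\Gamma,\qquad\delta_a=\rho(a)/K,\qquad d(a,\lambda)=\Big|\int_a^\lambda\frac{dt}{\rho(t)}\Big| .$$

Fix a smooth $\beta\ge0$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Then $|\hat\beta(\omega)|\le Ce^{2|\operatorname{Re}\omega|}(1+|\omega|)^{-4}$. Define

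$$g_a(z)=\delta_a^{-1}e^{\Gamma(a)+\Gamma'(a)(z-a)}\,\hat\beta\Big(\frac{z-a}{\delta_a}\Big).$$

We claim that, for all large $K$ and all $\lambda\ge2$,

$$|h_ag_a(z)|+e^{-\Lambda(\lambda)}|Fh_ag_a(z)|\le\frac{C\,e^{\Gamma(\lambda)-Kd(a,\lambda)}}{\delta_a(1+|\eta|/\delta_a)^2}. \tag{7}$$

Write $d=d(a,\lambda)$, $\vartheta=|\lambda-a|/\rho(a)$ and $q=d+\vartheta$. Parametrize the segment from $a$ to $\lambda$ as $t(\tau)$, where $\tau=d(a,t)\in[0,d]$. The function $\log\rho(t(\tau))$ is $\frac18$-Lipschitz, and

$$E:=\Gamma(\lambda)-\Gamma(a)-\Gamma'(a)(\lambda-a)=K^2\int_0^d\frac{|\lambda-t(\tau)|}{\rho(t(\tau))}\,d\tau .$$

The integrand is at least $\int_0^{d-\tau}e^{-v/8}dv$, so $E\ge cK^2\min\{d^2,d\}$.

If $d\le2$, then $\vartheta\le2d$. If $d>2$, then for $\tau\in[0,1]$ we have $|\lambda-t(\tau)|\ge c|\lambda-a|$ and $\rho(t(\tau))\le2\rho(a)$, whence $E\ge cK^2\vartheta$. In both cases $E\ge cK^2\min\{q^2,q\}$.

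Since $\rho(a)/\rho(\lambda)\le e^{d/8}$, it follows that, for large $K$,

$$\frac{\rho(a)}{\rho(\lambda)}\,e^{2K\vartheta-E+Kd}\le\exp\big(2Kq-cK^2\min\{q^2,q\}\big)\le C .$$

Together with (6) and the bound for $\hat\beta$, this proves (7).

*Step 4: summation.* Define $3=a_0<a_1<\dots$ by $d(a_j,a_{j+1})=1/K$. Set

$$Q=\sum_jh_{a_j}g_{a_j}.$$

By (7), the series converges locally uniformly in $\operatorname{Re}z\ge2$, and

$$\int|Q(\lambda+i\eta)|\,d\eta\le Ce^{\Gamma(\lambda)},\qquad\int|FQ(\lambda+i\eta)|\,d\eta\le Ce^{A(\lambda)}.$$

Put

$$\varphi(s)=\frac1{2\pi}\int e^{zs}Q(z)\,d\eta,\qquad\nu(s)=\frac1{2\pi}\int e^{zs}F(z)Q(z)\,d\eta .$$

By Cauchy's theorem, applied term by term, these continuous functions do not depend on $\lambda\ge2$. Taking $\lambda=2$ shows that both are $O(e^{2s})$.

Let $s_0=-\Lambda'(+\infty)\ge0$. We have $\Gamma'<0$ and $A'<-s_0$. Letting $\lambda\to\infty$, we find that $\varphi(s)=0$ for $s\le0$ and $\nu(s)=0$ for $s\le s_0$. Fourier inversion then gives $\hat\nu=FQ=F\hat\varphi$ for $\operatorname{Re}z>2$.

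*Step 5: positivity.* The function $-A'$ decreases continuously to $s_0$. So it suffices to show that $\operatorname{Re}\nu(s)>0$ whenever $s=-A'(\lambda)$ with $\lambda\ge3$. Write

$$e^{-A(\lambda)-\lambda s}\nu(s)=\sum_jT_{a_j},$$

where $T_a$ is the contribution of $Fh_ag_a$. By (7), $|T_a|\le Ce^{-Kd(a,\lambda)}$. Given $1\le L\le K$, the terms with $Kd(a_j,\lambda)>L$ therefore contribute at most $Ce^{-L}$.

For the other terms, integrate along $\operatorname{Re}z=a$. This gives

$$T_a=\frac{e^{E_a}}{2\pi}\int f_a(iv)\,\hat\beta(iv)\,e^{ivt_a}\,dv,$$

where

$$f_a(\omega)=(Fh_a)(a+\delta_a\omega)\,e^{-\Lambda(a)-\Lambda'(a)\delta_a\omega},$$

$$E_a=A(a)-A(\lambda)-A'(\lambda)(a-\lambda),\qquad t_a=\delta_a\big(A'(a)-A'(\lambda)\big).$$

We have $f_a(0)=1$. By (5) and (6), $|f_a|\le C$ in the disc $|\omega|\le K$, and $|f_a(iv)|\le C(1+|v|/K)^2$ for real $v$. The Schwarz lemma yields $|f_a(iv)-1|\le C(|v|+v^2)/K$ for all real $v$. Hence

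$$|e^{-E_a}T_a-\beta(t_a)|\le C/K .$$

For these terms $d=d(a,\lambda)\le1$, so $|a-\lambda|\le2\rho(a)d$. By (5),

$$|A'(a)-A'(\lambda)|\le\frac{1/3+e^{1/8}K^2d}{\rho(a)}.$$

Consequently $0\le E_a\le1+3L^2$. Moreover, one of the points $a_j$ satisfies $Kd\le1/2$. For this point $|t_a|<1$, and so $\beta(t_a)=1$. Altogether,

$$\operatorname{Re}\sum_jT_{a_j}\ge1-\frac{C(2L+1)e^{1+3L^2}}K-Ce^{-L}.$$

This is positive if we first take $L$ large and then $K$ large.

Since $F$ is real on the real axis, we may finally replace $\varphi$ and $\nu$ with their real parts. ∎

## 5 Proof of Theorem 2(b) and of Theorem 1

Assume the hypotheses of Theorem 2(b). Increasing $\lambda_0$ preserves **(R)**, so we may suppose that $\lambda_0$ exceeds all real roots. The substitution $x\mapsto e^{-\lambda_0t}x$ shifts the roots and reduces the problem to $\lambda_0=0$.

Take $F,U,\Lambda$ from Lemma 9 and apply Proposition 10 to their translates $F(z+1)$, $U(z+1)$, $\Lambda(\lambda+1)$. Multiply the resulting functions by $e^s$, and apply Lemma 11. We obtain a non-zero function $\nu_1\ge0$ on $[0,\infty)$ such that, in some right half-plane,

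$$\hat\nu_1(z)=\hat k(z)\,\frac{c\,\hat\varphi(z)}{(z+1)^n(z-\gamma)}.$$

Thus $\nu_1=k*\varphi_1$, where $\varphi_1$ is exponentially bounded and supported in $[0,\infty)$.

Let $x$ be a solution which is non-negative on $[T,\infty)$, where $T>0$. Let $X\ge0$ be the convolution of $x\mathbf 1_{[T,\infty)}$ with a smooth probability density supported in $[0,1]$. Then $g=k*X$ is smooth and compactly supported. All supports involved are bounded below, so

$$\nu_1*X=\varphi_1*g .$$

The right-hand side is exponentially bounded, and both factors on the left are non-negative. By Tonelli's theorem, $\hat X(\lambda)<\infty$ for large $\lambda$. Hence the same is true for $x\mathbf 1_{[T,\infty)}$. This proves Theorem 2(b).

Now suppose that **(R)** holds and that there is no real root. With $x$ and $X$ as above, $\hat X=\hat g/\hat k$ in a right half-plane. This quotient is holomorphic near every real point.

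By Proposition 14(i), the integral $\hat X$ converges everywhere. By Proposition 14(ii), it is of exponential type, so

$$\int e^{\lambda t}X(t)\,dt\le Ce^{b\lambda}\qquad\text{for some }b\text{ and all }\lambda>0 .$$

Since $X\ge0$, it vanishes for $t>b$. Hence $x$ is eventually zero, and all solutions oscillate.

Conversely, a real root $\lambda$ gives the positive solution $e^{\lambda t}$. If **(R)** fails, Theorem 2(a) with $f=0$ gives a positive solution. ∎

## 6 Proof of Theorem 3

(a) Take $\lambda_0=1$. Let $w$ be a test function and let $N=\sup I_w<\infty$. The mean value inequality on the disc with centre $z$ and radius $\eta$ gives

$$w(z)\le\frac{2N}{\pi\eta}.$$

By (3), the roots in the sector $0<\eta\le\theta\lambda$ contribute at most $CN$ to $\sum w(\zeta)$.

On the ray $\eta=\theta\lambda$, the same bound reads $w\le CN\operatorname{Re}(1/z)$. Also, $w$ vanishes on the imaginary axis, near $0$ and near infinity. By the maximum principle, $w\le CN\operatorname{Re}(1/z)$ throughout the sector $\eta>\theta\lambda>0$.

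The roots satisfy the Blaschke condition $\sum_{\operatorname{Re}\zeta>1}\operatorname{Re}(1/\zeta)<\infty$. So the remaining roots also contribute at most $CN$.

(b) Given $\lambda_0$, choose $j_0$ such that $a_j-2r_j>\lambda_0$ for $j\ge j_0$. Then

$$w(z)=\sum_{j=j_0}^{j_1}\frac1{r_j}\log^+\frac{2r_j}{|z-a_j|}$$

is a test function. The $j$th term has vertical integrals at most $2$, and it vanishes unless $|\lambda-a_j|<2r_j$. Hence $\sup I_w$ is bounded independently of $j_1$. On the other hand,

$$\sum_{Z_+}w(\zeta)\ge\log2\sum_{j=j_0}^{j_1}\frac{n_j}{r_j}\to\infty\qquad\text{as }j_1\to\infty. \qquad\blacksquare$$

Statement 1 of Corollary 4 follows from (a). For statement 2, apply (b) with $r_j=b$ to a sparse subsequence of the roots. For statement 3, apply (a), and (b) with $a_j=\operatorname{Re}\zeta_j$, $r_j=\operatorname{Im}\zeta_j$.

## 7 Proof of Theorem 5

Suppose that there is no real root and that **(R)** holds for $\chi(z)$. By Theorem 1, a non-negative solution on $\mathbb R$ vanishes for large $t$. Since $k*x=0$, Proposition 14(iii) gives $x\equiv0$. The case of $\chi(-z)$ is symmetric.

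A real root gives an exponential solution, so it remains to consider the case when **(R)** fails for both functions. By Lemma 8, there is $y_0\in S$ with $y_0>3$ on $[0,1]$.

For $j\ge1$, Lemma 8 and its mirror image provide $y_j^\pm\in S$ with the following properties:

- $|y_j^+|<2^{-j}$ on $[-j,j-1]$, and $|y_j^-|<2^{-j}$ on $[2-j,j+1]$;
- both functions exceed $-2^{-j}$ on $[-j,j+1]$;
- $y_0+\sum_{i=1}^j(y_i^++y_i^-)>3$ on $[-j,1-j]\cup[j,j+1]$.

The series $y_0+\sum(y_j^++y_j^-)$ converges locally uniformly, and its sum exceeds $1$ everywhere. After mollification it is a positive solution on $\mathbb R$. ∎

## 8 Proof of Theorem 6

Choose $a_j>0$ with $a_{j+1}\ge4a_j$, and set

$$n_j=\lceil2h(2a_j)\rceil+1,\qquad\varepsilon_j=n_j/a_j,\qquad\zeta_j=a_j+in_j .$$

Since $h(\lambda)=o(\lambda)$, we can arrange that $\varepsilon_j\le1/16$ and $\sum\varepsilon_j\log(4/\varepsilon_j)\le1/16$. Define

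$$q_j(z)=\Big(1-\frac z{\zeta_j}\Big)\Big(1-\frac z{\bar\zeta_j}\Big)\Big(\frac{\sinh(z/a_j)}{z/a_j}\Big)^6,\qquad W=\prod_jq_j^{\,n_j}.$$

The product converges locally uniformly, because $\sum\varepsilon_j<\infty$.

For real $v$ we have $(\sin v/v)^2\le(1+v^2/3)^{-1}$. Hence

$$|q_j(ia_jv)|\le\frac{1+v^2}{(1+v^2/3)^3}\le1 .$$

The Phragmén–Lindelöf principle gives $|q_j(z)|\le e^{6|\lambda|/a_j}$. Thus $|W(z)|\le e^{|\lambda|}$, and $W$ decays faster than any power on the imaginary axis. By the Paley–Wiener theorem,

$$W(z)\cosh z=\int e^{zs}\kappa_0(s)\,ds$$

with a real smooth $\kappa_0$ supported in $[-2,2]$.

Let $\Sigma$ be the double sector $|\eta|\le|\lambda|$ with the open discs of radius $n_j/2$ about $\zeta_j$ and $\bar\zeta_j$ removed. The product formula for $\sinh$ shows that $|\sinh(z/a_j)|\ge|z/a_j|$ on $\Sigma$.

On $\Sigma$, each linear factor of $q_j$ has modulus at least $e^{-2|z|/a_j}$ if $|z|\le a_j/2$, and at least $\varepsilon_j/4$ otherwise. In both cases,

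$$|q_j(z)|^{n_j}\ge\exp\big(-4|z|\,\varepsilon_j\log(4/\varepsilon_j)\big).$$

So $|W(z)|\ge e^{-|z|/4}$ on $\Sigma$. There we also have $|\cosh z|\ge ce^{|z|/\sqrt2}$. Consequently, for a large constant $M$,

$$|MW(z)\cosh z|>|z|,\qquad z\in\Sigma .$$

Take $\kappa=M\kappa_0$. The characteristic function $\chi(z)=z-MW(z)\cosh z$ has no zero in $\Sigma$. The removed discs lie in the set $|\eta|>h(|\lambda|)$, so the region named in the theorem contains no root.

By Rouché's theorem, the removed disc about $\zeta_j$ contains $n_j$ roots. Apply Theorem 3(b) with $r_j=2n_j$. The intervals $(a_j-4n_j,a_j+4n_j)$ are disjoint and $\sum n_j/r_j=\infty$, so **(R)** fails. Theorem 2(a) now provides a positive solution. ∎

## 9 Appendix

**Lemma 11.** *Let $q$ be a real measure on $[0,\infty)$ with $\int e^{-as}d|q|<\infty$. Suppose that $q$ is non-negative and non-zero on some interval $[0,\delta)$. Then, for large $\gamma$, the function*

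$$\nu(s)=\int_{[0,s]}e^{\gamma(s-t)}\,dq(t)$$

*is non-negative and non-zero, and $\hat\nu(z)=\hat q(z)/(z-\gamma)$ for $\operatorname{Re}z>\gamma$.*

*Proof.* Clearly $\nu\ge0$ on $[0,\delta)$. Choose $\delta_1<\delta$ with $q([0,\delta_1])>0$. For $s\ge\delta$ and $\gamma>\max\{a,0\}$,

$$e^{-\gamma s}\nu(s)\ge e^{-\gamma\delta_1}q([0,\delta_1])-e^{-(\gamma-a)\delta}\int e^{-at}\,d|q|(t).$$

The right-hand side is positive for large $\gamma$. The formula for $\hat\nu$ follows from Fubini's theorem. ∎

The next statement is the standard solution of the obstacle problem, see [14] for the continuity and [12] for the Perron method.

**Proposition 12.** *Let $\Theta$ be real and continuous on a closed disc. Its largest subharmonic minorant is continuous on the closed disc and equals $\Theta$ on the boundary. It is harmonic wherever it is smaller than $\Theta$.*

We use the extension theorem of Ohsawa and Takegoshi [11] in its one-dimensional form.

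**Proposition 13.** *There is an absolute constant $C$ with the following property. Let $U$ be subharmonic in a domain $\Omega\subset\mathbb C$, let $U(a)>-\infty$, and let $\rho>0$. Then some holomorphic $h$ in $\Omega$ satisfies $h(a)=e^{U(a)}$ and*

$$\int_\Omega|h|^2e^{-2U}\big(1+|z-a|^2/\rho^2\big)^{-2}\,d\lambda\,d\eta\le C\rho^2 .$$

The last three facts are due to Landau, Lindelöf and Titchmarsh respectively, see [9,15].

**Proposition 14.** *(i) If the Laplace transform of a non-negative function on $[0,\infty)$ has a finite abscissa of convergence, then this abscissa is a singular point of the transform.*

*(ii) An entire quotient of two entire functions of exponential type is of exponential type.*

*(iii) The convolution of two non-zero distributions on $\mathbb R$ whose supports are bounded on the same side is non-zero.*
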